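\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\NULL}{\mathcal N}
\newcommand{\MEAGER}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\kcv}{\kappa_{\mathtt{cv}}}
\newcommand{\knn}{\kappa_{\mathtt{nn}}}
\newcommand{\knm}{\kappa_{\mathtt{nm}}}
\newcommand{\kcn}{\kappa_{\mathtt{cn}}}
\newcommand{\ksk}{\kappa_{\mathtt{sk}}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
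\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\subjclass[2020]{03E17; 03E35; 03E40}
\title[Generic measures and Cicho\'n's diagram]{Generic measures and the values of\\ Cicho\'n's diagram when $\dd=\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from GCH, we force $\dd=\aleph_1$ together with prescribed values
\[
\cov(\NULL),\ \non(\NULL)\ \le\ \non(\MEAGER)\ \le\ \cof(\NULL)\ \le\ 2^{\aleph_0}.
\]
All five values may be singular and distinct, and the cofinality of $\cov(\NULL)$ is arbitrary. If $\non(\MEAGER)$ is regular, or larger than both $\cov(\NULL)$ and $\non(\NULL)$, we determine exactly which assignments with $\dd=\aleph_1$ can be obtained by cofinality preserving $\aleph_2$-cc forcing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The result and its history}
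We write $\NULL$ and $\MEAGER$ for the null and the meager ideal. If $\dd=\aleph_1$, then $\add(\NULL)=\add(\MEAGER)=\mathfrak b=\cov(\MEAGER)=\aleph_1$ and $\cof(\MEAGER)=\non(\MEAGER)$. So Cicho\'n's diagram is described by five uncountable cardinals:
\begin{equation}\label{eq:values}
\begin{gathered}
\dd=\aleph_1,\qquad \cov(\NULL)=\kcv,\qquad \non(\NULL)=\knn,\\
\non(\MEAGER)=\knm,\qquad \cof(\NULL)=\kcn,\qquad 2^{\aleph_0}=\ksk.
\end{gathered}
\end{equation}
Theorem~\ref{thm:main} says that \eqref{eq:values} can be forced over any model of GCH if $\kcv,\knn\le\knm\le\kcn\le\ksk$, the cardinals other than $\kcv$ have uncountable cofinality, and
\begin{equation}\label{eq:star}
\knm>\max(\kcv,\knn)\quad\text{or}\quad \cf(\knm)\ge\min(\kcv,\knn).
\end{equation}
The last requirement is automatic if $\knm$ is regular, and also if the five values are distinct. For instance, $\dd=\aleph_1$ is consistent with
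\[
(\kcv,\knn,\knm,\kcn,\ksk)=(\aleph_\omega,\aleph_{\omega_1},\aleph_{\omega_2},\aleph_{\omega_3},\aleph_{\omega_4}).
\]

The closest earlier result is that of Fischer, Goldstern, Kellner and Shelah~\cite{FGKS}. Assuming CH, they force \eqref{eq:values} with $\kcv=\aleph_1$, for all $\knm,\knn\le\kcn\le\ksk$ that satisfy $\kappa^{\aleph_0}=\kappa$. Their creature forcing is proper and $\aleph_2$-cc, and it adds no random reals. Goldstern and Klausner~\cite{GK} reworked it and added localisation cardinals. They name the separation of $\cov(\NULL)$ from $\aleph_1$ as the one question on the diagram left open by this construction.

We make $\kcv$ a free parameter. The price is the hypothesis $\knn\le\knm$, and this is unavoidable: under \eqref{eq:star}, our theorem and~\cite{FGKS} together give every assignment that a cofinality preserving $\aleph_2$-cc forcing can produce (Theorem~\ref{thm:exact}). We do not classify the singular values of $\knm$ for which \eqref{eq:star} fails.

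The finite support methods that lead to Cicho\'n's maximum~\cite{GKS} force $\non(\MEAGER)\le\cov(\MEAGER)$, so they do not apply here. Brendle's shattered iterations~\cite{Br} give $\aleph_1<\cov(\MEAGER)=\non(\NULL)<\cov(\NULL)=\non(\MEAGER)$, where necessarily $\dd>\aleph_1$. From them we take the idea of a large family of random reals, with further generics that each depend on only a part of it. That $\cov(\NULL)$ can have countable cofinality is a theorem of Shelah~\cite{Sh}, and the minimality argument in Section~\ref{ss:cov} is modeled on a step of his proof. Our way of enlarging the continuum is inspired by the ccc posets of perfect trees of Jensen~\cite{Je} and Veli\v ckovi\'c~\cite{Ve}.

\subsection{An informal overview of the construction}
An auxiliary forcing $\PP$ adds a probability measure $\nu$ on a large product space, and an array $t$ of height $\omega_1+1$. Let $z$ be a $\nu$-random point. We do not need $\PP$ to preserve cardinals, as we discard $\nu$ and keep only $(t,z)$. The algebra $\QQ$ generated by this pair is ccc.

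Some coordinates $\gamma$ of $z$ give reals that are random over a prescribed set $A_\gamma$ of coordinates. The other coordinates $\alpha$ give null sets. To put a real $x$ into the null set of $\alpha$, we condition $\nu$ on a suitable event. This must not harm the random reals with $\alpha\in A_\gamma$. So each random real is hidden among many exchangeable copies, and $\alpha$ covers the versions of $x$ computed from all of them.

The countable levels of $t$ provide a dominating family. Its top level provides many reals, all of which lie in thin trees described by the lower levels.

\subsection*{Annotated Contents}
\noindent\textbf{Part 1} is the framework.
\begin{description}
\item[Section~\ref{sec:def}] The definitions of $\PP$ and $\QQ$.
\item[Section~\ref{sec:basic}] The chain condition and pure decision.
\item[Section~\ref{sec:reals}] Dominating, random and eventually different reals, and slaloms.
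\item[Section~\ref{sec:null}] A criterion for a real to belong to a generic null set.
\end{description}
\noindent\textbf{Part 2} is the application.
\begin{description}
\item[Section~\ref{sec:main}] The choice of the parameters, and the main theorem.
\item[Section~\ref{sec:exact}] The converse.
\end{description}

We use two characterizations due to Bartoszy\'nski (see~\cite[Chapter 2]{BJ}). A \emph{slalom} is a sequence $S$ of sets $S(i)\subseteq\omega$ with $|S(i)|\le2^i$. It \emph{captures} $x\in\omega^\omega$ if $x(i)\in S(i)$ for almost all $i$. Then $\cof(\NULL)$ is the least number of slaloms needed to capture all $x$. Also, $\non(\MEAGER)$ is the least size of a family in $\omega^\omega$ such that every $x$ agrees infinitely often with one of its members.

\section{The definition of the forcing}\label{sec:def}

\subsection{The parameters}
Until the end of Section~\ref{sec:null} we fix:
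\begin{itemize}
\item a set $\Xi$ of \emph{indices}, partitioned into infinite sets $R$ and $C$;
\item for each $\gamma\in R$ a set $A_\gamma\subseteq\Xi\setminus\{\gamma\}$;
\item a nonempty set $\KK\subseteq2^{\omega_1}$ of \emph{branches} such that $L_\xi:=\{b\rs\xi:b\in\KK\}$ is countable for all $\xi<\omega_1$. We put $L_{\omega_1}:=\KK$.
\end{itemize}
Each index owns countably many \emph{bits}. Those of $\gamma\in R$ are arranged as reals $u^j_\gamma\in2^\omega$, $j<\omega$. Those of $\alpha\in C$ are arranged as \emph{tables} $T_{\alpha,k,n}:2^n\to2^k$, for $k,n<\omega$.

Let $\Omega$ be the space of all assignments $z$ of values $0,1$ to the bits, with the coin tossing measure $\mu$. For $\Sigma\subseteq\Xi$, we write $z\rs\Sigma$ for the restriction of $z$ to the bits owned by members of $\Sigma$.

\subsection{Good densities}
Let $D$ be a finite set of bits. A \emph{density on $D$} is a function $\rho\ge0$ on $\Omega$ that depends only on $D$ and has $\int\rho\,d\mu=1$. We identify it with the measure $\rho\mu$.

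\begin{definition}
A \emph{$(\gamma,m)$-observable} is a Baire function $f$ of $z\rs A_\gamma$ and $u^0_\gamma,\dots,u^{m-1}_\gamma$ with $|f|\le1$. Let $f^\circ$ result from $f$ by integrating out these $m$ reals with respect to $\mu$.

Let $F\subseteq R$ be finite. A probability measure $\pi$ on $\Omega$ is \emph{$(F,m,\varepsilon)$-good} if for each $\gamma\in F$:
\begin{itemize}
\item $\pi$ is invariant under the permutations of $u^0_\gamma,\dots,u^{m-1}_\gamma$;
\item $|\int(f-f^\circ)\,d\pi|\le\varepsilon$ for all $(\gamma,m)$-observables $f$.
\end{itemize}
Let $\Gamma(F,m)$ be the group generated by these permutations. It has order $(m!)^{|F|}$.
\end{definition}

For a density $\rho$, the second clause says that
\[
\bigl\|\mathbb E_\mu(\rho\mid z\rs A_\gamma,u^0_\gamma,\dots,u_\gamma^{m-1})-\mathbb E_\mu(\rho\mid z\rs A_\gamma)\bigr\|_1\le\varepsilon.
\]
Conditional expectations with respect to sets of bits are commuting $L^1$-contractions, and they are multiplicative on functions of disjoint sets of bits. This gives:

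\begin{fact}\label{f:good}
\begin{enumerate}
\item Goodness persists if we decrease $F$ or $m$, or increase $\varepsilon$. The density $1$ is $(F,m,0)$-good.
\item The product of an $(F,m,\varepsilon)$-good and an $(F,m,\varepsilon')$-good density on disjoint sets is $(F,m,\varepsilon+\varepsilon')$-good.
\item If $\rho$ is $(F,m,\varepsilon)$-good and $F\subseteq\Sigma$, then so is $\mathbb E_\mu(\rho\mid z\rs\Sigma)$.
\end{enumerate}
\end{fact}

For $v\in2^D$, let $z[v]$ be $z$ overwritten by $v$. For a measure $\nu$ on $\Omega$ we set
\[
\nu^D(W):=\sum_{v\in2^D}\nu\{z:z[v]\in W\}.
\]
Note that $\nu\le\nu^D\le\nu^{D'}$ whenever $D\subseteq D'$.

\subsection{Patterns}
A \emph{cell} is a pair $(b\rs\xi,n)$ with $b\in\KK$, $\xi\le\omega_1$ and $n<\omega$. It lies on \emph{level} $\xi$ and in \emph{row} $n$. Cells will get values in $\{0,1,*\}$, and a cell with value $*$ is a \emph{star}. We write $v\sqsubseteq v'$ if $v=*$ or $v=v'$.

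A set $a\subseteq\KK$ is \emph{$\eta$-tame} if $b\mapsto b\rs\eta$ is finite-to-one on $a$. It is \emph{separated at $\eta$} if this map is injective on $a$.

\begin{definition}
A \emph{pattern} consists of a finite set $E\subseteq\omega_1+1$, an $\eta$-tame set $a_\eta$ for each $\eta\in E\cap\omega_1$, a finite set $B\subseteq\KK$, a number $N$, and a \emph{trunk}. The trunk assigns values to the cells $(b\rs\xi,n)$ with $b\in B$, $\xi\in E$ and $n<N$. We require:
\begin{enumerate}
\item If $b\in a_\eta$ and $b\rs\eta=b'\rs\eta$ for some $b'\in B$, then $b\in B$.
\item Each level has at most one star in each row, and level $\omega_1$ has none.
\end{enumerate}
The stars on a level are numbered $0,1,\dots$ in the order of their rows.

Let $\eta<\xi$ be in $E$, $b\in a_\eta$ and $(b,n)\notin B\times N$. Then the pattern has a \emph{link} from the \emph{source} $(b\rs\eta,n)$ to the \emph{target} $(b\rs\xi,n)$. An assignment \emph{respects} the link if the value of the source is $\sqsubseteq$ the value of the target. A \emph{solution} is an assignment to all cells on the levels in $E$ that extends the trunk and respects all links.

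A pattern \emph{extends} another if all its components are at least as large, and its trunk respects those links of the other on which it is defined.
\end{definition}

\begin{fact}\label{f:pattern}
\begin{enumerate}
\item No link touches the trunk. So filling all other cells with $0$ gives a solution.
\item Two sources of the same cell are linked to each other.
\item A solution of an extension restricts to a solution of the original pattern.
\item Let $t$ be a common solution of finitely many patterns, obeying clause (2) of the definition. Then the patterns have a common extension whose trunk is part of $t$. Its $B$ and $N$ can be taken as large as we like.
\end{enumerate}
\end{fact}

\begin{proof}
The first three items follow directly from the definition. For (4), take the unions of the sets $E$, $a_\eta$ and $B$. Then close $B$ under clause (1), treating the levels in increasing order. At level $\eta$ this adds finitely many branches, and no new nodes on levels $\le\eta$.
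\end{proof}

For an assignment $t$, let $t\rs\zeta$ be its restriction to the levels below $\zeta$. The \emph{cube} on level $\eta<\omega_1$ is
\[
[t]_\eta:=\{y\in2^{L_\eta\times\omega}:\ t(c)\sqsubseteq y(c)\text{ for all }c\in L_\eta\times\omega\}.
\]

\subsection{Tests}
\begin{definition}
A \emph{guessing test} is a pair $(\gamma,\Sigma)$ with $\gamma\in R$ and $\Sigma\subseteq\Xi\setminus\{\gamma\}$ countable. A \emph{reading test} is a pair $(\eta,x)$, where $\eta<\omega_1$ and $x(t\rs\eta,y,z)\in\omega^\omega$ is a Baire function, $y$ ranging over $2^{L_\eta\times\omega}$.

Suppose that $\nu$ and $t\rs\zeta$ are given, and that $H$ is a finite set of tests. A number $\ell$ is \emph{sufficient for $(D,H,\zeta,i)$} if $\nu^D(W)\le2^{-i}$ for each of the following sets $W$:
\begin{itemize}
\item $\{z:h(z\rs\Sigma)=u^0_\gamma\rs\ell\}$, for $(\gamma,\Sigma)\in H$ and $h$ continuous;
\item the set of $z$ such that $x(t\rs\eta,y,z)(i)$ exceeds $\ell$ or differs from $x(t\rs\eta,y',z)(i)$, for $(\eta,x)\in H$ with $\eta<\zeta$, and $y,y'\in[t]_\eta$ that agree in all rows below $\ell$.
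\end{itemize}
\end{definition}

Only countably many coordinates are involved, and sufficiency is a $\mathbf\Pi^1_1$ statement. So it is absolute.

\subsection{The auxiliary forcing $\PP$}
\begin{definition}\label{d:P}
A condition $p\in\PP$ consists of a finite set $D^p$ of bits, a density $\rho^p$ on $D^p$, a finite set $F^p\subseteq R$, an integer $m^p\ge1$, a real $\varepsilon^p>0$, a finite set $H^p$ of tests, and a pattern with components $E^p$, $a^p_\eta$, $B^p$, $N^p$.

Let $\PP_\zeta$ be the set of $p$ with $E^p\subseteq\zeta$. We get $p\rs\zeta\in\PP_\zeta$ by removing the levels $\ge\zeta$ from the pattern of $p$. We set $q\le p$ if:
\begin{enumerate}
\item $D^q\supseteq D^p$, $F^q\supseteq F^p$, $H^q\supseteq H^p$, $m^q\ge m^p$ and $\varepsilon^q\le\varepsilon^p$.
\item $\rho^q=\rho^p\rho$ for some $(F^p,m^p,\varepsilon^p-\varepsilon^q)$-good density $\rho$ on $D^q\setminus D^p$.
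\item The pattern of $q$ extends that of $p$.
\item\label{i:promise} Suppose that $\zeta\in E^p$, and that star number $i$ of $q$ on level $\zeta$ lies in row $\ell$ and is not a star of $p$. Then $\ell\ge N^p$, and $q\rs\zeta$ forces in $\PP_\zeta$ that $\ell$ is sufficient for $(D^p,H^p,\zeta,i)$.
\end{enumerate}
\end{definition}

Clause~\eqref{i:promise} makes this a recursion on levels. It refers to the two generic objects of $\PP_\zeta$. One is the union $t\rs\zeta$ of the trunks in the generic filter. The other is the measure $\nu$ whose marginal on $2^{D^p}$ is $\rho^p$, for each $p$ in the filter.

We can always enlarge $D,F,m,H,E,a_\eta,B,N$ and decrease $\varepsilon$, keeping the density and writing $0$ into the new trunk cells. So $\nu$ and $t\rs\zeta$ are defined everywhere. Restriction preserves the order. Transitivity follows by induction from Fact~\ref{f:good} and the monotonicity of $\nu^D$ in $D$.

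\subsection{The forcing $\QQ$}
Let $\XX$ be the product space of all pairs $(t,z)$, where $t$ assigns values to all cells and $z\in\Omega$. Baire sets and functions on $\XX$ depend on countably many coordinates, and we reinterpret them in extensions by their codes. In a $\PP$-extension, $\nu(X)$ abbreviates $\nu\{z:(t,z)\in X\}$, for the generic $t$.

\begin{definition}
A Baire set $X\subseteq\XX$ is \emph{positive} if some $p\in\PP$ forces $\nu(X)>0$. The other Baire sets form a proper $\sigma$-ideal. A statement holds \emph{almost surely} if it fails only on a set in this ideal. $\QQ$ is the algebra of Baire sets modulo this ideal.
\end{definition}

We write $s(b,n)$ for the value of $t$ at the cell $(b,n)$ on level $\omega_1$, and $s\rs a$ for the restriction of $s$ to $a\times\omega$. A level $\eta<\omega_1$ is \emph{above} a Baire set or function if the latter depends only on $(t\rs\eta,s\rs a,z)$ for some $a$ separated at $\eta$. This holds for all large $\eta$.

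\section{Some basic properties}\label{sec:basic}

\subsection{Extending and modifying conditions}
\begin{lem}\label{l:ext}
Let $p\in\PP$, and let $q\le p\rs\xi$ in $\PP_\xi$. Then $p$ and $q$ have a common extension with the same $D$ as $q$, and with no stars except those of $p$ and $q$. Hence $\PP_\xi$ is a complete subforcing of $\PP_{\xi'}$ for $\xi\le\xi'$.
\end{lem}

\begin{proof}
Start with the solution of $q$ from Fact~\ref{f:pattern}(1), and go through the levels in $E^p\setminus\xi$ in increasing order. Trunk cells of $p$ keep their values. For any other cell, the values of its sources in $p$ form a $\sqsubseteq$-chain, by Fact~\ref{f:pattern}(2). If $0$ or $1$ occurs among them, use this value. Otherwise the cell is \emph{free}: any value would respect the links into it, and we use $0$. Now apply Fact~\ref{f:pattern}(4), and take the remaining components from $q$.
\end{proof}

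Put $\nu_p:=2^{-|D^p|}\nu^{D^p}$. This is $\nu$ with the bits in $D^p$ made uniform and independent of the rest.

\begin{lem}\label{l:swap}
\begin{enumerate}
\item $p$ forces that $\nu=\rho^p\nu_p$, and that $\nu_p$ is $(F^p,m^p,\varepsilon^p)$-good.
\item Let $p'$ result from $p$ by replacing $\rho^p$ with another density on $D^p$. Then, for each $\zeta\le\omega_1+1$, the cones of $\PP_\zeta$ below $p\rs\zeta$ and $p'\rs\zeta$ are isomorphic. Corresponding generic filters give the same $t\rs\zeta$ and the same $\nu_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q\le p$ be in the generic filter, with $\rho^q=\rho^p\rho$. The marginal of $\nu_p$ on $2^{D^q}$ is $\rho$. This gives the equation, the invariance, and the required inequality for continuous observables. That inequality bounds the total variation distance between two measures, so it holds for all observables.

(2) Replace each density $\rho^p\rho$ by $\rho^{p'}\rho$. Between conditions in the cone, clause~\ref{d:P}\eqref{i:promise} mentions only $t$ and the marginal of $\nu$ outside $D^p$. So the claim follows by induction on $\zeta$.
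\end{proof}

\subsection{The countable chain condition}
\begin{lem}\label{l:ccc}
Let $X_j$, $j<\omega_1$, be positive. Then there are $c>0$ and an uncountable $J\subseteq\omega_1$ such that for each finite $J'\subseteq J$, some condition forces $\nu(X_j)>c$ for all $j\in J'$.
\end{lem}

\begin{proof}
Choose $p_j$ forcing a positive rational lower bound for $\nu(X_j)$, with $\omega_1\in E^{p_j}$. Since $\nu\le2^{|D^{p_j}|}\nu_{p_j}$, Lemma~\ref{l:swap}(2) lets us assume $\rho^{p_j}=1$. Let $\KK_j$ be the countable set of all branches in the sets $B^{p_i}$ and $a^{p_i}_\eta$, for $i<j$. After thinning out and renumbering, we have:
\begin{itemize}
\item The lower bound $c$ and the number $N=N^{p_j}$ do not depend on $j$.
\item The sets $E^{p_j}\cap\omega_1$ have equal size and form a $\Delta$-system. Their other elements, the \emph{private} levels, lie above the root. All trunks coincide on the root levels.
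\item The sets $B^{p_j}$ form a $\Delta$-system with root $B_*$, and $B^{p_j}\cap\KK_j\subseteq B_*$. The trunks agree on $B_*\times N$.
\item If there are private levels, then $\KK_j$ is separated at the least private level $\eta_j$ of $p_j$.
\end{itemize}

We define a common solution $t$ of all these patterns. It extends all trunks, and it is $0$ on the rest of the root levels. We proceed by recursion on $j$. At stage $j$ the top level is defined on $\KK_j$. We treat all undefined cells $(b\rs\xi,n)$ such that either $\xi$ is a private level of $p_j$, or $\xi=\omega_1$ and $b\in\KK_{j+1}$. If some $b'\in\KK_j$ satisfies $b'\rs\eta_j=b\rs\eta_j$, then $b'$ is unique, and we copy the value of $(b',n)$. Otherwise, or if there are no private levels, we use $0$. Cells that are never treated also get $0$.

Consider a link of $p_j$, given by $b\in a^{p_j}_\eta$ and $n$. If $\eta$ is private, then both ends have the value of the same cell $(b',n)$, or both have value $0$. (If the target is a top cell and $b\in\KK_j$, then $b'=b$.)

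Now let $\eta$ be a root level. By induction, a cell $(b\rs\xi,n)$ with $\xi\ge\eta$ can have a nonzero value only if $n<N$ and $b\rs\eta$ is an initial segment of a member of some $B^{p_i}$. Then $(b\rs\eta,n)$ is in the common trunk on level $\eta$, and so it is not a source in $p_j$. Hence both ends of our link have value $0$.

For finite $J'$, take a pattern given by Fact~\ref{f:pattern}(4), the density $1$, the unions of the sets $D$, $F$ and $H$, the largest $m$ and the smallest $\varepsilon$. No level of any $p_j$ receives a new star. So this condition extends $p_j$ for all $j\in J'$.
\end{proof}

\begin{cor}
$\QQ$ is ccc.
\end{cor}

\begin{proof}
Among more than $1/c$ sets of measure greater than $c$, some two have an intersection of positive measure.
\end{proof}

As usual, $\QQ$ adds a point $(t,z)\in\XX$ which satisfies every Baire statement of the ground model that holds almost surely. By the ccc, every real in the extension is $x(t,z)$ for a Baire function $x$ of the ground model.

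\subsection{Pure decision}
We call $q\le p$ an \emph{$\eta$-pure} extension if it has no new stars on levels $\ge\eta$.

\begin{lem}\label{l:pure}
Let $\eta\in E^p\cap\omega_1$, and let $Z$ be the set of stars of $p$ on level $\eta$. Let $g$ be a $\PP_\eta$-name for a Borel function from $2^{L_\eta\times\omega}$ to $\omega$. Then there are $g_0:2^Z\to\omega$ and an $\eta$-pure $q\le p$ forcing that $g(y)=g_0(y\rs Z)$ for all $y\in[t]_\eta$.
\end{lem}

\begin{proof}
Work in a $\PP_\eta$-extension below $p\rs\eta$. For $\zeta<\eta$ and a $\zeta$-tame $a\in V$, the \emph{piece} $(\zeta,a)$ is the partial function that maps $(b\rs\eta,n)$ to $t(b\rs\zeta,n)$ whenever $b\in a$ and this value is not $*$. Let $\UU$ consist of the partial functions from $L_\eta\times\omega$ to $2$ whose graph differs by a finite set from a union of finitely many pieces. Order $\UU$ by extension.

Let $\varphi_p\in\UU$ collect the values $0,1$ that $p$ demands on level $\eta$, through its trunk or its links. Its domain is disjoint from $Z$. Let $\mathcal D\subseteq\UU$ be dense and open. Treating the $v\in2^Z$ one after the other, we find $\varphi\supseteq\varphi_p$ in $\UU$, with domain disjoint from $Z$, such that $\varphi\cup v\in\mathcal D$ for all $v$. Fix a name for $\varphi$.

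We claim that every $q_0\le p\rs\eta$ in $\PP_\eta$ can be strengthened to an $\eta$-pure extension of $p$ that forces $\varphi\subseteq t$. First strengthen $q_0$ so that it decides the pieces and the finite difference describing $\varphi$. Arrange that $\zeta\in E^{q_0}$ and $a\subseteq a^{q_0}_\zeta$ for each of these pieces $(\zeta,a)$. Arrange also that the cells of the finite difference lie in
\[
U:=\{(b\rs\eta,n):b\in B^{q_0},\ n<N^{q_0}\}.
\]
Then $q_0$ decides $\varphi\rs U$. Add level $\eta$ to $q_0$, with the tame set $a^p_\eta$, and close $B$. As trunk on $U$, use $\varphi$ where it is defined, $*$ on $Z$, and $0$ elsewhere. This condition extends $p\rs(\eta+1)$, because $\varphi\supseteq\varphi_p$. Its links force $\varphi\subseteq t$ outside $U$. Lemma~\ref{l:ext} now proves the claim.

The claim holds for all $p$ with $\eta\in E^p$ and all names $\mathcal D$. So, by density, for every $y\in[t]_\eta$ the filter $\{\varphi\in\UU:\varphi\subseteq y\}$ is generic over the $\PP_\eta$-extension. Finally, let $\mathcal D$ be the set of members of $\UU$ that decide the value of $g$ at the generic point. Apply the claim to a $q_0$ that determines the value decided by each $\varphi\cup v$.
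\end{proof}

Let $a$ be separated at $\eta$, and let $e$ be a finite partial function from $a\times\omega$ to $2$. For $y\in2^{L_\eta\times\omega}$, let $s^{y,e}\in2^{a\times\omega}$ extend $e$ and have the value $y(b\rs\eta,n)$ at all other $(b,n)$.

\begin{cor}\label{c:pure}
Let $\eta<\omega_1$ and $\omega_1$ belong to $E^p$, and let $a\subseteq a^p_\eta$ be separated at $\eta$. If $g$ is a $\PP_\eta$-name for a Borel function from $2^{a\times\omega}$ to $\omega$, then some $\eta$-pure extension of $p$ decides $g(s\rs a)$.
\end{cor}

\begin{proof}
Let $e$ be the trunk of $p$ on $(a\cap B^p)\times N^p$. The links of $p$ force $s\rs a=s^{y,e}$ for some $y\in[t]_\eta$ that vanishes on $Z$. Apply the lemma to $y\mapsto g(s^{y,e})$.
\end{proof}

\subsection{Adding stars}
\begin{lem}\label{l:suff}
For all $D,H,\zeta,i$, it is forced by $\PP_\zeta$ that all large $\ell$ are sufficient for $(D,H,\zeta,i)$.
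\end{lem}

\begin{proof}
We may treat one test at a time. Let $(\gamma,\Sigma)$ be a guessing test. The conditions $p$ with $D\subseteq D^p$, $\gamma\in F^p$ and $2^{|D^p|}(1/m^p+\varepsilon^p)<2^{-i-1}$ are dense. Take such a $p$ and put $m=m^p$. Under $\nu_p$, the events $h(z\rs\Sigma)=u^j_\gamma\rs\ell$ for $j<m$ have equal probability. They are disjoint except where two of the $u^j_\gamma\rs\ell$ coincide, and this has probability at most $\varepsilon^p+m^22^{-\ell}$. So for large $\ell$, uniformly in $h$,
\[
\nu^D\bigl(h=u^0_\gamma\rs\ell\bigr)\le2^{|D^p|}\bigl(1/m+\varepsilon^p+m^22^{-\ell}\bigr)\le2^{-i}.
\]

Let $(\eta,x)$ be a reading test with $\eta<\zeta$. Enumerate the continuous $\omega$-valued functions of the bits on which $x$ depends. Let $g(y)$ be the first such function $h$ with $\nu^D\{z:x(t\rs\eta,y,z)(i)\ne h(z)\}<2^{-i-1}$. The map $g$ is Borel and coded in the $\PP_\eta$-extension. By Lemma~\ref{l:pure}, on $[t]_\eta$ it depends on only finitely many cells. Any $\ell$ beyond the rows of these cells, and beyond the values of the finitely many resulting functions $h$, is sufficient.
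\end{proof}

\begin{lem}\label{l:star}
Let $\xi\in E^p\cap\omega_1$ and $b\in\KK$. For all large $n$ there is $q_n\le p$ such that:
\begin{itemize}
\item $(b\rs\eta,n)$ is a star of $q_n$ for all $\eta\le\xi$ in $E^p$;
\item $(b\rs\xi,n)$ is the only new star on levels $\ge\xi$;
\item $D^{q_n}$ does not depend on $n$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $\xi$. Suppose that $p$ has $i$ stars on level $\xi$. Choose $\ell_0\ge N^p$ and $p'\le p\rs\xi$ in $\PP_\xi$ forcing that all $\ell\ge\ell_0$ are sufficient for $(D^p,H^p,\xi,i)$. The induction hypothesis for $p'$ and its top level gives $q'_n\in\PP_\xi$ for large $n\ge\ell_0$. (If $E^{p'}=\emptyset$, take $q'_n=p'$.) Combine $q'_n$ with $p$ as in Lemma~\ref{l:ext}. The cell $(b\rs\xi,n)$ is free. Give it the value $*$ and include it in the trunk. This is permitted by the choice of $p'$.
\end{proof}

So almost surely each level $\xi<\omega_1$ has infinitely many stars. We let $d_\xi(i)$ be the row of star number $i$ on this level.

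\begin{cor}\label{c:distinct}
If $b\ne b'$, then almost surely $s(b,\cdot)\ne s(b',\cdot)$.
\end{cor}

\begin{proof}
Let $0,\omega_1\in E^p$. Apply Lemma~\ref{l:star} to $p\rs\omega_1$ and its top level. When we combine the result with $p$, the top cell $(b,n)$ is free. Give it the value opposite to that of $(b',n)$.
\end{proof}

\section{The reals of the extension}\label{sec:reals}

\subsection{Bounding and capturing}
\begin{lem}\label{l:read}
Let $x:\XX\to\omega^\omega$ be a Baire function. There are $\xi<\omega_1$ and countably many slalom-valued Baire functions $S_e$, not depending on $s$, such that almost surely $x\le^*d_\xi$ and some $S_e$ captures $x$.
\end{lem}

\begin{proof}
Write $x=x(t\rs\eta,s\rs a,z)$ with $a$ separated at $\eta$, and let $\xi=\eta+1$. For a finite partial function $e$ from $a\times\omega$ to $2$, let $P_e$ be the set of all $\sigma\in2^{a\times\omega}$ extending $e$ such that
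\[
t(b\rs\eta,n)\sqsubseteq\sigma(b,n)\quad\text{and}\quad t(b\rs\xi,n)\sqsubseteq\sigma(b,n)\qquad\text{for all }(b,n)\notin\dom e.
\]
Let $P_{e,i}$ consist of those $\sigma\in P_e$ that vanish at all unconstrained positions in the rows $\ge d_\xi(i)$. Level $\xi$ has only $i$ stars in earlier rows, so $|P_{e,i}|\le2^i$. Put
\[
S_e(i):=\{x(t\rs\eta,\sigma,z)(i):\sigma\in P_{e,i}\}.
\]

Work in a $\PP$-extension. Some condition in the filter has the levels $\eta,\xi,\omega_1$ and satisfies $a\subseteq a_\eta\cap a_\xi$. Hence $s\rs a\in P_e$ for some $e$. Let $x_e(t\rs\eta,y,z):=x(t\rs\eta,s^{y,e},z)$. By density the test $(\eta,x_e)$ occurs in the filter, so $d_\xi(i)$ is sufficient for it for almost all $i$.

Choose $\sigma\in P_{e,i}$ that agrees with $s\rs a$ in the rows below $d_\xi(i)$. Then $s\rs a=s^{y,e}$ and $\sigma=s^{y',e}$ for some $y,y'\in[t]_\eta$ that agree in these rows. So for almost all $i$,
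\[
\nu\bigl(x(i)>d_\xi(i)\text{ or }x(i)\notin S_e(i)\bigr)\le2^{-i}.
\]
Now use the Borel--Cantelli lemma.
\end{proof}

For each countable $\Sigma\subseteq\Xi$, list the continuous $\omega$-valued functions of $z\rs\Sigma$ as $(h_{\Sigma,n})_{n<\omega}$, each one infinitely often.

\begin{lem}\label{l:guess}
Suppose that the Baire function $x:\XX\to\omega^\omega$ depends only on $t\rs\xi$ and $z\rs\Sigma$, where $\xi<\omega_1$. Then almost surely $x(i)=h_{\Sigma,d_\xi(i)}(z)$ for infinitely many $i$.
\end{lem}

\begin{proof}
Let $p$ have $i$ stars on level $\xi\in E^p$. Some extension of $p\rs\xi$ determines a continuous function $h$ of $z\rs\Sigma$ with $\nu(x(i)\ne h)<2^{-i}$. By Lemmas~\ref{l:ext} and~\ref{l:star}, we can then force $d_\xi(i)=n$ for some $n$ with $h_{\Sigma,n}=h$. By density this happens for infinitely many $i$, and Borel--Cantelli applies.
\end{proof}

\subsection{Random and eventually different reals}
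\begin{lem}\label{l:random}
Let $\gamma\in R$.
\begin{enumerate}
\item Let $U$ be a Baire function of $t$ and $z\rs A_\gamma$ whose values are codes of null sets. Then almost surely $u^0_\gamma\notin U$.
\item Let $x:\XX\to(2^{<\omega})^\omega$ be a Baire function that does not depend on the index $\gamma$. Then almost surely $x(i)\ne u^0_\gamma\rs d_0(i)$ for almost all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For fixed $t$, the indicator $f$ of $u^0_\gamma\in U$ is an observable with $f^\circ=0$. So if $\gamma\in F^p$, then $p$ forces $\nu(u^0_\gamma\in U)\le2^{|D^p|}\varepsilon^p$. We can decrease $\varepsilon^p$ without changing $D^p$.

(2) Let $\Sigma\not\ni\gamma$ be a countable set containing the indices on which $x$ depends. The test $(\gamma,\Sigma)$ occurs in the generic filter. For fixed $t$, we can approximate $x(i)$ in measure by continuous functions of $z\rs\Sigma$. Hence $\nu(x(i)=u^0_\gamma\rs d_0(i))\le2^{-i}$ for almost all $i$.
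\end{proof}

\section{The generic null sets}\label{sec:null}

Fix $\alpha\in C$ and $\xi<\omega_1$. For $k\ge1$ and $n=d_\xi(k)$, let $Z_k\subseteq2^n$ be the set of zeros of $T_{\alpha,k,n}$ if there are at most $2^n/k^2$ of them. Otherwise let $Z_k=\emptyset$. Then
\[
N_{\alpha,\xi}:=\{x\in2^\omega:\ \exists^\infty k\ \ x\rs d_\xi(k)\in Z_k\}
\]
is a null set, coded by a Baire function of $(t,z)$.

\subsection{Conditioning a table}
In the next lemma it is essential that $K,m',\varepsilon',\tau$ do not depend on $n$ or on the number of bits involved.

\begin{lem}\label{l:tilt}
Let $F,m,k,M_0$ and $\varepsilon>0$ be given. Put $\Gamma=\Gamma(F,m)$, $M=M_0|\Gamma|$ and $K=2^{kM}$. Then there are $m'\ge m$, $\varepsilon'\in(0,\varepsilon/2]$ and $\tau>0$ with the following property.

Let $\rho$ be an $(F,m',\varepsilon')$-good density and let $Y_0:\Omega\to[2^n]^{\le M_0}$ be continuous. Assume that neither depends on the table $T=T_{\alpha,k,n}$. Assume that each $\gamma\in F$ with $\alpha\in A_\gamma$ satisfies one of the following:
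\begin{enumerate}
\item[(i)] $Y_0$ is invariant under the permutations of $u^0_\gamma,\dots,u^{m'-1}_\gamma$.
\item[(ii)] Under $\rho$, given $z\rs(A_\gamma\cup\{\gamma\})$, each $v\in2^n$ belongs to $Y_0$ with conditional probability at most $\tau$.
\end{enumerate}
Put $Y(z):=\bigcup_{\sigma\in\Gamma}Y_0(\sigma z)$ and $\psi:=2^{k|Y|}\cdot\mathbf 1[T\text{ vanishes on }Y]$. Then $\rho':=\rho\psi$ is an $(F,m,\varepsilon/2)$-good density, and $\rho'\le K\rho$.
\end{lem}

\begin{proof}
Choose $r\in\omega$, $\varepsilon'$ and $\tau$ such that both $K(r^{-1/2}+2\varepsilon')$ and $\varepsilon'+2M\sqrt{K\tau}$ are at most $\varepsilon/2$. Let $m'=rm$.

Integrating $T$ out of $\psi$ gives $1$. So $\rho'$ is a density, and off $T$ it has the same marginal as $\rho$. It is $\Gamma$-invariant, and $\psi\le K$. Fix $\gamma\in F$ and a $(\gamma,m)$-observable $f$, and put $g=f-f^\circ$. We have to estimate $\int g\rho'\,d\mu$.

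If $\alpha\notin A_\gamma$, then $g$ does not depend on $T$. So $|\int g\rho'\,d\mu|=|\int g\rho\,d\mu|\le\varepsilon'$.

Assume (i). Split $u^0_\gamma,\dots,u_\gamma^{m'-1}$ into $r$ groups of $m$ reals. Let $\bar g$ be the average of the $r$ corresponding copies of $g$. Under $\mu$, given $z\rs A_\gamma$, these copies are independent, with mean $0$ and variance at most $1$. Hence $|\bar g|^\circ\le r^{-1/2}$. Now $\rho'$ is invariant under the permutations of all $m'$ reals, and $|\bar g|/2$ is a $(\gamma,m')$-observable. Therefore
\[
\Bigl|\int g\rho'\,d\mu\Bigr|=\Bigl|\int\bar g\rho'\,d\mu\Bigr|\le K\int|\bar g|\rho\,d\mu\le K(r^{-1/2}+2\varepsilon').
\]

Assume (ii), and compute with respect to $\rho$. Let $w$ be $z\rs(A_\gamma\cup\{\gamma\})$ without $T$. Then $T$ is uniform and independent of $(w,Y)$. By $\Gamma$-invariance, $\Pr(v\in Y\mid w)\le M\tau$ for all $v$. Let $\phi=\mathbb E(\psi\mid w,T)$, and let $Y'$ be a copy of $Y$ that is conditionally independent of $Y$ given $w$. Then $\mathbb E\phi=1$, and integration over $T$ yields
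\[
\mathbb E\phi^2=\mathbb E\,2^{k|Y\cap Y'|}\le1+K\Pr(Y\cap Y'\ne\emptyset)\le1+KM^2\tau.
\]
So $\mathbb E|\phi-1|\le M\sqrt{K\tau}$. As $g$ is a function of $(w,T)$ and $|g|\le2$, we get
\[
\Bigl|\int g\rho'\,d\mu\Bigr|=|\mathbb E(g\phi)|\le\varepsilon'+2M\sqrt{K\tau}.\qedhere
\]
\end{proof}

\subsection{The covering lemma}
Let $X\subseteq\XX$ and $x:\XX\to2^\omega$ be Baire, and let $\Sigma\subseteq\Xi$ be countable, all in $V$. In a $\PP$-extension, we call $x$ \emph{diffuse over $\Sigma$ on $X$} if $\nu(X\cap\{x=g\})=0$ for every Borel function $g$ of $z\rs\Sigma$. In this case
\begin{equation}\label{eq:diffuse}
\sup_h\nu(X\cap\{x\rs n=h\})\ \text{ decreases to $0$ as $n\to\infty$,}
\end{equation}
where $h$ ranges over the continuous functions of $z\rs\Sigma$. To see this, disintegrate the restriction of $\nu$ to $X$ over $z\rs\Sigma$. Almost all conditional distributions of $x$ are atomless, since otherwise a Borel choice of an atom would give a function $g$. So the largest conditional mass of a cylinder of length $n$ decreases to $0$, and dominated convergence applies.

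\begin{lem}\label{l:cover}
Suppose that $x$ does not depend on the index $\alpha\in C$. Let $\Sigma_0\subseteq\Xi$ be countable, and put $\Delta=\{\delta\in\Sigma_0\cap R:\alpha\in A_\delta\}$. Suppose that some $p$ forces:
\begin{enumerate}
\item[(a)] $x$ is not diffuse over $\Sigma_0$ on $X$;
\item[(b)] $x$ is diffuse over $\Sigma'$ on $X$, whenever $\delta\in\Delta$ and $\Sigma'\subseteq A_\delta\cup\{\delta\}$ is a countable set of $V$.
\end{enumerate}
Let $\xi$ be above $x$ and $X$. (If $\Delta=\emptyset$, then $\xi<\omega_1$ may be arbitrary.) Then $X\cap\{x\in N_{\alpha,\xi}\}$ is positive.
\end{lem}

\begin{proof}
Suppose not.

\emph{1. The condition $p$.}
By (a) and the density theorem, we can strengthen $p$ and find $k_0$ and a basic clopen set $O\subseteq\Omega$ with the following properties. The bits of $O$ lie in $D^p$, so that $p$ decides $\beta:=\nu(O)>0$. Moreover, $p$ forces that for some Borel function $g$ of $z\rs\Sigma_0$,
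\begin{equation}\label{eq:bad}
\nu\bigl(O\cap X\cap\{x=g\}\cap\{\forall k\ge k_0\ \ x\rs d_\xi(k)\notin Z_k\}\bigr)>0.9\beta.
\end{equation}
We may assume $\xi,\omega_1\in E^p$. If $\Delta\neq\emptyset$, we take the hypothesis on $\xi$ to mean that one set $a$, separated at $\xi$, serves for both $x$ and $X$, and we assume $a\subseteq a_\xi^p$.

Write $D,F,m,\varepsilon,H$ for the components of $p$. We may assume that $D$ is invariant under $\Gamma=\Gamma(F,m)$. Fix a countable $\Sigma\supseteq\Sigma_0\cup F\cup\{\alpha\}$ that contains all indices involved in $D$, $H$, $x$ and $X$.

Put $M_0=2^{|D|}$ and $M=M_0|\Gamma|$. Choose $k\ge k_0$, larger than the number of stars of $p$ on level $\xi$, with $k^2(1+M)2^{-k}<0.1$. Let $K,m',\varepsilon',\tau$ be given by Lemma~\ref{l:tilt}.

\emph{2. The condition $q$.}
Let $p_1\le p$ result from adding $kM$ new bits to $D$, keeping the density, and replacing $m,\varepsilon$ by $m',\varepsilon'$. Then $p_1$ forces
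\begin{equation}\label{eq:dummy}
\nu^{D^{p_1}}=K\nu^D.
\end{equation}
Using Lemma~\ref{l:star}, extend $p_1$ to have exactly $k$ stars on level $\xi$.

By (b) and \eqref{eq:diffuse}, there is a least $n_0$ such that
\begin{equation}\label{eq:light}
\nu(X\cap\{x\rs n=h'\})\le\frac{0.1\beta\tau}{M_0(|F|+1)}
\end{equation}
for all $n\ge n_0$, all $\delta\in F\cap\Delta$ and all continuous functions $h'$ of $z\rs(\Sigma\cap(A_\delta\cup\{\delta\}))$. If $\Delta=\emptyset$, then $n_0=0$. Otherwise $n_0$ is the value at $s\rs a$ of a Borel function coded in the $\PP_\xi$-extension. So a $\xi$-pure extension decides it, by Corollary~\ref{c:pure}.

By Lemma~\ref{l:star} we can now force $d_\xi(k)=n$, for some $n\ge n_0$ such that the condition uses no bit of $T:=T_{\alpha,k,n}$. Add the bits of $T$ to the condition, keeping the density. This forces that under $\nu$, the table $T$ is uniform and independent of all other bits.

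Approximate $g\rs n$ in measure. We get a further extension $q$ and a continuous function $h$ of $z\rs\Sigma_0$ such that $q$ forces
\begin{equation}\label{eq:h}
\nu(O\cap\{x\rs n=h\})>0.8\beta.
\end{equation}
Neither $O$ nor $x$ depends on $T$. So by averaging we can substitute a fixed value for $T$, and assume that $h$ does not depend on $T$ either. We may also assume that $D^q$ is $\Gamma$-invariant and contains the bits used by $h$.

\emph{3. Conditioning.}
Write $\rho^q=\rho^p\rho_0$ with $\rho_0$ a density on $D^q\setminus D$, and put $\rho=\mathbb E_\mu(\rho_0\mid z\rs\Sigma)$. Since $q\le p_1$, Fact~\ref{f:good} shows that $\rho$ is $(F,m',\varepsilon')$-good. It does not depend on $T$.

Let $Y_1(z)=\{h(z[v]):v\in2^D\}$. For $\delta\in F\cap\Delta$, call an element of $2^n$ \emph{$\delta$-heavy at $z$} if under $\rho$, given $z\rs(A_\delta\cup\{\delta\})$, it belongs to $Y_1$ with conditional probability greater than $\tau$. (Where this probability is undefined, nothing is $\delta$-heavy.) There are at most $M_0/\tau$ such elements. They can be listed by continuous functions of $z\rs(\Sigma\cap(A_\delta\cup\{\delta\}))$.

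Let $Y_0(z)$ be $Y_1(z)$ without the heavy elements. By \eqref{eq:bad}, \eqref{eq:light} and \eqref{eq:h}, $q$ forces
\begin{equation}\label{eq:Y}
\nu(O\cap\{x\rs n\in Y_0\})>0.6\beta.
\end{equation}

Let $\gamma\in F$ and $\alpha\in A_\gamma$. If $\gamma\in\Sigma_0$, then \ref{l:tilt}(ii) holds by construction. If $\gamma\notin\Sigma_0$, then $Y_1$ does not depend on $\gamma$. As $\rho$ is invariant under the permutations of $u^0_\gamma,\dots,u^{m'-1}_\gamma$, so are the sets of heavy elements, and \ref{l:tilt}(i) holds.

So Lemma~\ref{l:tilt} gives $Y$ and an $(F,m,\varepsilon/2)$-good $\rho'\le K\rho$. The function $Y_0$ depends only on $D^q\setminus D$, and this set is $\Gamma$-invariant. Hence $\rho'$ is a density on $D^q\setminus D$.

\emph{4. The condition $q'$.}
Let $q'$ be $q$ with the density $\rho^p\rho'$. We claim that $q'\le p$. Since $\varepsilon^q\le\varepsilon/2$, only clause~\ref{d:P}\eqref{i:promise} needs an argument.

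Let $\zeta\in E^p$, and let star number $i$ on level $\zeta$ be new. Let $\nu$ and $\nu'$ be corresponding generic measures below $q\rs\zeta$ and $q'\rs\zeta$, as in Lemma~\ref{l:swap}(2). Then $\nu_p=\rho_0\nu_q$ and $\nu'_p=\rho'\nu_q$. Let $W$ be one of the sets given by the tests in $H$ for this star. It depends only on $z\rs\Sigma$, so $\rho\nu_q$ and $\rho_0\nu_q$ agree on it. By \eqref{eq:dummy} and $q\le p_1$,
\[
(\nu')^D(W)\le K\nu^D(W)=\nu^{D^{p_1}}(W)\le2^{-i}.
\]
This proves the claim.

Finally, let $\nu$ and $\nu'$ be corresponding generic measures below $q$ and $q'$. They have the same marginal on the bits of $\Sigma$ outside $T$. So \eqref{eq:Y} holds for $\nu'$. Under $\nu'$, given all other bits, $T$ vanishes on $Y\supseteq Y_0$ and is uniform elsewhere. As $n\ge k$, the expected number of its zeros is at most $(1+M)2^{n-k}$. By Markov's inequality and the choice of $k$, we have $Y\subseteq Z_k$ with conditional probability at least $0.9$. So $q'$ forces
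\[
\nu\bigl(O\cap\{x\rs d_\xi(k)\in Z_k\}\bigr)>0.5\beta.
\]
This contradicts \eqref{eq:bad}.
\end{proof}

\begin{cor}\label{c:cover}
Suppose that the Baire function $x:\XX\to2^\omega$ depends only on $t$ and $z\rs\Sigma_0$, with $\Sigma_0$ countable. Let $\alpha\in C\setminus\Sigma_0$, and let $\alpha\notin A_\delta$ for all $\delta\in\Sigma_0\cap R$. Then almost surely $x\in N_{\alpha,0}$.
\end{cor}

\begin{proof}
Otherwise apply the lemma to the positive set $X=\{x\notin N_{\alpha,0}\}$. Here $\Delta=\emptyset$, and $x(t,\cdot)$ witnesses (a).
\end{proof}

\section{The specific forcing and the main theorem}\label{sec:main}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Assume GCH. Let $\kcv,\knn\le\knm\le\kcn\le\ksk$ be uncountable cardinals that satisfy \eqref{eq:star}. Assume that $\knn$, $\knm$, $\kcn$ and $\ksk$ have uncountable cofinality. Then there is a proper $\aleph_2$-cc forcing which forces
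\begin{enumerate}
\item $\dd=\aleph_1$,
\item $\cov(\NULL)=\kcv$,
\item $\non(\NULL)=\knn$,
\item $\non(\MEAGER)=\cof(\MEAGER)=\knm$,
\item $\cof(\NULL)=\kcn$,
\item $2^{\aleph_0}=\ksk$.
\end{enumerate}
In particular, the forcing preserves cardinals and cofinalities.
\end{thm}

The proof occupies the rest of this section.

\subsection{The forcing}
\begin{lem}\label{l:frame}
There are sets $C,I$ of size at most $\knm$, subsets $C_0\subseteq C$ and $I_0\subseteq I$ of sizes $\kcv$ and $\knn$, and sets $C(i)\subseteq C$ for $i\in I$, such that:
\begin{enumerate}
\item[(F1)] Each subset of $C$ of size $<\kcv$ is contained in some $C(i)$.
\item[(F2)] Each countable subset of $C$ is contained in some $C(i)$ with $i\in I_0$.
\item[(F3)] Fewer than $\knn$ of the sets $C(i)$ never cover $C$.
\item[(F4)] Let $I'\subseteq I$ be countable, and assume $|I'\setminus I_0|\le1$ or $\cf(\kcv)>\omega$. Then $C_0\not\subseteq\bigcup_{i\in I'}C(i)$.
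\end{enumerate}
\end{lem}

\begin{proof}
Write $\kappa=\kcv$ and $\lambda=\knn$. In each case below, the bounds on the sizes follow from GCH and \eqref{eq:star}.

If $\kappa<\lambda$, or $\kappa=\lambda$ is regular, take $C=\lambda$, $C_0=\kappa$, $I=[\lambda]^{<\kappa}$, $I_0=[\lambda]^{\le\omega}$ and $C(i)=i$. All four properties follow by counting.

If $\lambda<\kappa$, take $C=[\kappa]^{<\lambda}$, $I=\kappa$, $I_0=\lambda$ and $C(i)=\{c\in C:i\notin c\}$. Let $C_0$ consist of the sets $I'$ allowed in (F4). For (F1) and (F2), choose $i$ outside the union of the given members of $C$. For (F3) and (F4), note that $I'\notin C(i)$ for all $i\in I'$.

If $\kappa=\lambda$ is singular, then $\kappa^+\le\knm$ and $\cf(\kappa)>\omega$. Let $C_0=I_0=\kappa\times\omega_1$. Let $C=I$ be the disjoint union of this set and $[\kappa]^{<\kappa}\times\kappa^+$. Define the relation $c\in C(i)$ by the following table.
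\[
\begin{array}{c|cc}
 & i=(j',\xi')\in I_0 & i=(X',\zeta')\notin I_0\\ \hline
c=(j,\xi)\in C_0 & \xi<\xi' & j\in X'\\
c=(X,\zeta)\notin C_0 & j'\notin X & \zeta<\zeta'
\end{array}
\]
For (F1) and (F3), use a pair of the second kind with both entries large enough. For (F2) and (F4), use a pair of the first kind whose first entry avoids the countably many given small sets, and whose second entry is large enough.
\end{proof}

We let $R$ be the disjoint union of two sets $R_0$ and $R_1$.
\begin{itemize}
\item If $\cf(\kcv)>\omega$, then $R_0=I\times\knm$ and $R_1=\emptyset$.
\item Otherwise $R_0=I_0\times\knm$ and $R_1=I\times\kcv^+$. We well-order $R_1$, comparing second coordinates first.
\end{itemize}
In both cases $|R|=|\Xi|=\knm$. For $\gamma\in R$ with first coordinate $i$, put
\[
A_\gamma:=\begin{cases}
C(i)\cup(R\setminus\{\gamma\})&\text{if }\gamma\in R_0,\\
C(i)\cup R_0\cup\{\delta\in R_1:\delta<\gamma\}&\text{if }\gamma\in R_1.
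\end{cases}
\]

We force in three steps. First we add $\KK$, of size $\ksk$, by the usual forcing for a Kurepa tree, which goes back to Stewart. A condition is a family in some $2^\xi$, $\xi<\omega_1$, indexed by a nonempty countable subset of $\ksk$. An extension may lengthen the sequences and add further ones, but it may not create new restrictions to $\xi$. This forcing is $\sigma$-closed, and by CH it is $\aleph_2$-cc. Second, we add $\kcn$ Cohen reals $w_j\in\omega^\omega$. Call the resulting model $V_1$. Third, we force with $\QQ$ as defined in $V_1$. The composition is proper and $\aleph_2$-cc.

Every infinite set of ordinals in $V_1$ is contained in a set of the same size from the original model. So (F1)--(F4) hold in $V_1$, and $[\Xi]^{\le\omega}$ has a cofinal subset $\mathcal S$ of size $\knm$ there. Also $2^{\aleph_0}=\kcn$ and $\ksk^{\aleph_0}=\ksk$ in $V_1$.

From now on, $V_1$ is the ground model. By the ccc, any $\theta\ge\aleph_0$ reals of the extension are values of functions from a ground model set of $\theta$ Baire functions. These involve a set $\Sigma\in V_1$ of at most $\theta$ indices, which we call a \emph{support} of the reals.

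\subsection{$\dd=\aleph_1$, $\cof(\NULL)=\kcn$ and $2^{\aleph_0}=\ksk$}
By Lemma~\ref{l:read}, the family $\{d_\xi:\xi<\omega_1\}$ is dominating. There are $\ksk$ Baire functions into $\omega^\omega$, so Corollary~\ref{c:distinct} gives $2^{\aleph_0}=\ksk$. Only $\kcn$ of these functions do not depend on $s$, so Lemma~\ref{l:read} also gives $\cof(\NULL)\le\kcn$.

For the converse we may assume $\kcn>\aleph_1$. It is enough to show that a slalom captures only countably many $w_j$. If this fails, there are a slalom-valued Baire function $S$ and a number $i_0$ such that
\[
X_j:=\{\forall i\ge i_0\ \ w_j(i)\in S(i)\}
\]
is positive for uncountably many $j$. Take $c$ and $J$ from Lemma~\ref{l:ccc}. For $i\ge i_0$, at most $2^i/c$ numbers can each belong to $S(i)$ with probability greater than $c$. So $\{w_j(i):j\in J\}$ is finite. Thus uncountably many of the Cohen reals have a common bound in $V_1$, which is impossible.

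\subsection{$\non(\MEAGER)=\knm$}
Given fewer than $\knm$ functions in $(2^{<\omega})^\omega$, choose $\gamma\in R$ outside a support of size $<\knm$. By Lemma~\ref{l:random}(2), the function $i\mapsto u^0_\gamma\rs d_0(i)$ is eventually different from each of them. So $\non(\MEAGER)\ge\knm$.

For the upper bound, split $\omega$ into consecutive intervals $J_i$ of length $2^i$, and identify each $\omega^{J_i}$ with $\omega$. For $\Sigma\in\mathcal S$ and $\xi<\omega_1$, let $y_{\Sigma,\xi}\in\omega^\omega$ be the function whose restriction to $J_i$ is $h_{\Sigma,d_\xi(i)}(z)$.

Let $x\in\omega^\omega$ be in the extension. By Lemma~\ref{l:read}, the function $i\mapsto x\rs J_i$ is captured by a slalom $S$ that does not depend on $s$. Define $x'$ so that at the $j$-th point of $J_i$ it agrees with the $j$-th member of $S(i)$, if there is one. Then $x'$ agrees with $x$ somewhere in almost every $J_i$. Apply Lemma~\ref{l:guess} to $i\mapsto x'\rs J_i$. It shows that some $y_{\Sigma,\xi}$ agrees with $x'$ on infinitely many whole intervals $J_i$. So $y_{\Sigma,\xi}$ agrees with $x$ infinitely often, and $\non(\MEAGER)\le\knm$.

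\subsection{$\non(\NULL)=\knn$}
Let $\Sigma$ be a support, of size $<\knn$, of fewer than $\knn$ reals. Each point of $C$ lies in some $C(i)$. So (F3) gives $\alpha\in C\setminus\Sigma$ with $\alpha\notin A_\delta$ for all $\delta\in\Sigma\cap R$. By Corollary~\ref{c:cover}, all the given reals lie in $N_{\alpha,0}$.

Conversely, let $\Sigma$ be a countable support of a Borel null set. By (F2), $\Sigma\cap C\subseteq C(i)$ for some $i\in I_0$. Choose $\xi<\omega_1$ such that $\gamma=(i,\xi)\in R_0$ is not in $\Sigma$. Then $\Sigma\subseteq A_\gamma$, and $u^0_\gamma$ avoids the null set by Lemma~\ref{l:random}(1). So the reals $u^0_\gamma$ with $\gamma\in I_0\times\omega_1\subseteq R_0$ form a non-null set of size at most $\knn$.

\subsection{$\cov(\NULL)=\kcv$}\label{ss:cov}
Let $\Sigma$ be a support, of size $<\kcv$, of fewer than $\kcv$ Borel null sets. By (F1), $\Sigma\cap C\subseteq C(i)$ for some $i$. Choose $\gamma$ with first coordinate $i$ as follows. If $R_1=\emptyset$, take $\gamma\in R_0\setminus\Sigma$. Otherwise take $\gamma\in R_1$ above $\Sigma\cap R_1$. Then $\Sigma\subseteq A_\gamma$, so $u^0_\gamma$ avoids all the given null sets.

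It remains to show that the sets $N_{\alpha,\xi}$, for $\alpha\in C_0$ and $\xi<\omega_1$, cover $2^\omega$. Let $X$ be positive and let $x:\XX\to2^\omega$ be Baire. By density, it suffices to find such $\alpha$ and $\xi$ for which $X\cap\{x\in N_{\alpha,\xi}\}$ is positive.

The \emph{height} of $\Sigma\subseteq\Xi$ is the least initial segment of $R_1$ that contains $\Sigma\cap R_1$. Consider the countable sets $\Sigma_0$ such that some condition of $\PP$ forces that $x$ is not diffuse over $\Sigma_0$ on $X$. There is such a set: take any countable $\Sigma_x$ containing the indices on which $x$ depends. Choose $\Sigma_0$ of least height.

By (F2) and (F4), there is $\alpha\in C_0\setminus\Sigma_x$ such that $\alpha\notin A_\delta$ for all $\delta\in\Sigma_0\cap R_0$, and also for $\delta=\max(\Sigma_0\cap R_1)$ if this maximum exists. Suppose that $\delta\in\Sigma_0\cap R$ and $\alpha\in A_\delta$. Then $\delta$ is a non-maximal element of $\Sigma_0\cap R_1$. So every countable subset of $A_\delta\cup\{\delta\}$ has smaller height than $\Sigma_0$, and $x$ is forced to be diffuse over it on $X$. Thus Lemma~\ref{l:cover} applies for all large $\xi$.

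This finishes the proof of Theorem~\ref{thm:main}.\qed

\section{The possible values}\label{sec:exact}

We use two known facts about closed null sets. Every null set is covered by $\dd$ of them \cite[Lemma~4.1]{BS}. And there is a family of $\non(\MEAGER)$ null sets such that each closed null set is contained in one of its members (Miller; see \cite[Theorem~1.1]{BS}). They have the following consequence in ZFC.

\begin{lem}\label{l:zfc}
Assume $\dd<\cov(\NULL)$.
\begin{enumerate}
\item $\non(\NULL)$ is at most the cofinality of $([\non(\MEAGER)]^{\le\dd},\subseteq)$.
\item If $\cov(\NULL)=\non(\MEAGER)$ and this cardinal has cofinality greater than $\dd$, then $\non(\NULL)\le\cf(\non(\MEAGER))$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a family $\mathcal B$ of $\non(\MEAGER)$ null sets such that each null set is covered by $\dd$ members of $\mathcal B$. Let $\mathcal F$ be a collection of subfamilies of $\mathcal B$, each of size $<\cov(\NULL)$, such that every subfamily of size $\le\dd$ is contained in a member of $\mathcal F$. For each member of $\mathcal F$, pick a real outside its union. These reals form a non-null set.

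For (1), let $\mathcal F$ be cofinal in $[\mathcal B]^{\le\dd}$. For (2), let it be an increasing chain of length $\cf(\non(\MEAGER))$ with union $\mathcal B$.
\end{proof}

\begin{thm}\label{thm:exact}
Assume GCH, and let $\kcv,\knn,\knm,\kcn,\ksk$ be uncountable cardinals that satisfy \eqref{eq:star}. Then some cofinality preserving $\aleph_2$-cc forcing forces \eqref{eq:values} if and only if all of the following hold:
\begin{enumerate}
\item $\kcv\le\knm\le\kcn\le\ksk$ and $\knn\le\kcn$;
\item $\knn$, $\knm$, $\kcn$ and $\ksk$ have uncountable cofinality;
\item $\kcv=\aleph_1$ or $\knn\le\knm$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1)--(3). If $\knn\le\knm$, use Theorem~\ref{thm:main}. Otherwise $\kcv=\aleph_1$, and the theorem of~\cite{FGKS} quoted in the introduction applies.

Conversely, (1) and (2) are standard ZFC restrictions~\cite{BJ}. Suppose that (3) fails, so that $\aleph_1<\kcv\le\knm<\knn$. By \eqref{eq:star} we have $\cf(\knm)\ge\aleph_2$. So $\knm^{\aleph_1}=\knm$ in the ground model. By the $\aleph_2$-cc, the family $[\knm]^{\le\aleph_1}$ of the ground model remains cofinal in the extension. Now Lemma~\ref{l:zfc}(1) gives $\knn\le\knm$, a contradiction.
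\end{proof}

\begin{remark}
Hypothesis \eqref{eq:star} cannot be dropped from Theorem~\ref{thm:main}. For example, Lemma~\ref{l:zfc}(2) rules out $\kcv=\knm=\aleph_{\omega_2}$ together with $\knn=\aleph_3$. The assignments that we have not classified are those in which $\knm$ is singular, $\knm\le\max(\kcv,\knn)$, and $\omega<\cf(\knm)<\min(\kcv,\knn)$.
\end{remark}

\end{document}
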